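\documentclass[letterpaper, 12pt]{article}
\usepackage{palatino}
\title{The KPZ fixed point kernel does not determine the Airy sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cd}{\stackrel{d}{\longrightarrow}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
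\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\uc}{\text{\sc uc}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\maketitle

\begin{abstract}
The transition kernel of the KPZ fixed point describes how the Airy sheet acts on one initial condition. Vir\'ag asked whether it determines the law of the sheet. We show that it does not, and that for no finite $k$ does the joint action on $k$ initial conditions. Distant pieces of the sheet can asymptotically be given any $k$-wise independent joint law while this action stays exactly the same.

The main step is a zero-one law: the tail $\sigma$-field of the Airy sheet is trivial.

It follows that the Dauvergne--Zhang characterization of the directed landscape fails in discrete time.
\end{abstract}

\section{Introduction}

The KPZ universality class has two kinds of limit. A growing interface should converge to the KPZ fixed point of \cite{MQR}. A random planar metric should converge to the directed landscape of \cite{DOV}, whose increment over unit time is the Airy sheet $\cS:\R^2\to\R$. The two are linked by metric composition. For a continuous $\cK:\R^2\to\R$ and upper semicontinuous ($\uc$) functions $f,g:\R\to\R\cup\{-\infty\}$, write
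$$
f\cdot \cK\,(y)=\sup_x f(x)+\cK(x,y), \qquad f\cdot \cK\cdot g=\sup_{x,y} f(x)+\cK(x,y)+g(y).
$$
Then $f\cdot\cS$ is the KPZ fixed point at time one started from $f$, see \cite{NQR}. \citet[Section 1]{V} posed the problem of whether the transition kernel $f\mapsto \mbox{Law}(f\cdot \cS)$ determines the law of $\cS$.

We show that it does not, even if several initial conditions may be run together. The {\bf $k$-fold distance laws} of a random $\cK$ are the laws of the vectors
$$
(f_1\cdot \cK\cdot g_1,\;\ldots,\; f_k\cdot \cK\cdot g_k), \qquad f_i,g_i\in \uc.
$$
Taking each $g_i$ to be $-\infty$ off a finite set, we see that they determine the joint law of the functions $f_1\cdot \cK,\ldots,f_k\cdot \cK$. For $k=1$ these are the distance laws of \cite{V}.

\begin{theorem}\label{t:main}
For every $k\ge 1$ there is a random continuous function $\cS':\R^2\to \R$ with the same $k$-fold distance laws as the Airy sheet $\cS$, but with a different joint law at some $k+1$ points. Given $\eps>0$, the law of $\cS'$ can be chosen to have density between $1-\eps$ and $1+\eps$ with respect to the law of $\cS$.
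\end{theorem}

By the last claim, no almost sure property of the Airy sheet, such as the quadrangle inequality or a modulus of continuity, can restore uniqueness.

Theorem \ref{t:main} follows from a description of what the distance laws leave free. The sheet seen from the point $(c,-c)$ is
$$
\theta_c\cK(x,y)=\cK(x+c,y-c)+(x-y+2c)^2-(x-y)^2.
$$
Each $\theta_c\cS$ is an Airy sheet, and these are nearly independent for distant values of $c$. The distance laws do not enforce this independence.

\begin{theorem}[Coupling theorem]\label{t:coupling}
Let $\cY_1,\ldots,\cY_m$ be any $k$-wise independent coupling of Airy sheets. There are random continuous functions $\cS_L$, $L\ge 1$, each with exactly the $k$-fold distance laws of $\cS$, so that as $L\to\infty$,
$$
(\theta_{L}\cS_L,\;\theta_{2L}\cS_L,\;\ldots,\;\theta_{mL}\cS_L)\cd (\cY_1,\ldots,\cY_m)\quad \mbox{compactly.}
$$
The law of each $\cS_L$ has a bounded density with respect to the law of $\cS$.
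\end{theorem}

For $k=1$ the coupling is arbitrary. For example, a sheet can generate the exact KPZ fixed point kernel and look almost the same around any given number of distant points.

The reason is planarity. Geodesics from $(jL,0)$ to $(-jL,1)$ with different $j$ cross each other, while the geodesics used by one initial condition do not. So $k$ initial conditions see at most $k$ of the regions around the points $(jL,-jL)$ at a time. To exploit this, we have to change the sheet in these regions while keeping it exactly the same elsewhere. Resampling the landscape in a small space-time box is not suited to this, since every box is crossed by geodesics of arbitrarily large slope. The next theorem shows that local changes are nevertheless possible.

\begin{theorem}[Tail theorem]\label{t:tail}
Every event in $\bigcap_{r>0}\sigma(\cS(u):|u|>r)$ has probability zero or one.
\end{theorem}

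For the proof we write the sheet as a composition of two, and represent the first as last passage across the Airy line ensemble. Steep geodesics use the top lines only on short intervals, whose lengths are summable over all slopes. We freeze the increments on these intervals and resample the rest.

The deep results we rely on are the construction of the whole sheet from the line ensemble by \cite{LIS}, the characterization of that ensemble by \cite{AH}, and the black noise property of \cite{HP}. They are stated in Section \ref{s:lpp}. Resampling the top lines is the method of \cite{CH}, and \cite{SV} used the top lines to study the action of the sheet. The closest earlier results to Theorem \ref{t:tail} that we know are the ergodicity theorem of \cite{CS} and the strong mixing of the landscape under spatial shifts in \cite{HP}. Neither allows conditioning on the steep geodesics that pass through the region of interest.

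\medskip

{\bf \noindent Consequences.}
At distant points of the antidiagonal we get a complete description of the possible laws.

\begin{corollary}\label{c:points}
A probability measure on $\R^m$ is the limit law of
$$
\big(\cS_L(jL,-jL)+4j^2L^2\big)_{j=1}^m, \qquad L\to\infty,
$$
for some random continuous $\cS_L$ with the $k$-fold distance laws of $\cS$ if and only if it is a $k$-wise independent coupling of GUE Tracy--Widom variables.
\end{corollary}

\cite{V} shows that all limit points of the KPZ equation sheet have the distance laws of $\cS$. By Theorem \ref{t:main}, a statement of this kind cannot identify the limit by itself. The known proofs of convergence to the Airy sheet use more. Those of \cite{Wu} and \cite{ACH} use line ensembles. \cite{DZ} use short times: they prove that a directed metric with independent increments and KPZ fixed point marginals on a dense set of times is the directed landscape. This is the closest earlier result on Vir\'ag's problem. It has no analogue for integer times.

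\begin{corollary}\label{c:discrete}
For every $k$ there is a random function $\cM(x,s;y,t)$, defined for $x,y\in\R$ and integers $s<t$, with the following properties. It satisfies the metric composition law and has independent, identically distributed unit increments. Any $k$ initial conditions $f_i\in\uc$ with $f_i(x)\le c(1+|x|)$ have the same joint evolution in law under $\cM$ as under the directed landscape. But $\cM$ does not have the law of the directed landscape at integer times.
\end{corollary}

Our construction does not preserve translation invariance. We do not know whether the distance laws together with all the symmetries of the Airy sheet determine its law.

\medskip

{\bf \noindent Some notation.} We write $\cK\cdot\cK'(x,y)=\sup_w \cK(x,w)+\cK'(w,y)$, $[w\pm \ell]=[w-\ell,w+\ell]$ and $\osc(f,I)=\sup_I f-\inf_I f$. Compact convergence is locally uniform convergence. The letters $c,C$ denote deterministic and random finite constants that may change from line to line. If $\xi_1,\ldots,\xi_N$ are independent, and the $\sigma$-fields $\cF_{i,n}\subset\sigma(\xi_i)$ decrease in $n$ to $\cF_{i,\infty}$, then for every square integrable function $X$ of the $\xi_i$,
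\begin{equation}\label{e:product}
E[X\mid \cF_{1,n}\vee\cdots\vee\cF_{N,n}]\to E[X\mid \cF_{1,\infty}\vee\cdots\vee\cF_{N,\infty}]\quad\mbox{in }L^2.
\end{equation}
This is backward martingale convergence when $X$ is a product of bounded functions of the $\xi_i$, and such products span a dense subspace.

\section{Last passage and the Airy sheet}\label{s:lpp}

\subsection*{The sheet and the landscape}

The following facts are from \citet[Sections 8--10]{DOV} and \cite{LIS}. The variable $\cS(0,0)$ has the GUE Tracy--Widom law. The transpose $(x,y)\mapsto \cS(y,x)$ is an Airy sheet. The field
$$
\cR(x,y)=\cS(x,y)+(x-y)^2
$$
is stationary under all translations of $\R^2$. The {\bf quadrangle inequality} holds:
\begin{equation}\label{e:quad}
\cS(x,y)+\cS(x',y')\ge \cS(x,y')+\cS(x',y), \qquad x\le x',\; y\le y'.
\end{equation}
By Proposition 10.5 of \cite{DOV}, the H\"older norm of $\cR$ on a unit square, of any order below $1/2$, has all moments. Stationarity and the Borel--Cantelli lemma then give that almost surely, for all $u,u'\in \R^2$ with $|u-u'|\le 1$,
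\begin{equation}\label{e:reg}
|\cR(u)|\le C(1+|u|)^{1/50}, \qquad |\cR(u)-\cR(u')|\le C(1+|u|)^{1/50}|u-u'|^{12/25}.
\end{equation}
We use the second bound with $|u|\le C|x|$ and $|u-u'|\le |x|^{-3/2}$ for large $|x|$, where it gives $C|x|^{-7/10}$.

The composition of two independent Airy sheets is a rescaled Airy sheet. More generally, let $\cL$ be the directed landscape and $\cS=\cL(\cdot,0;\cdot,1)$. The {\bf slabs}
$$
\cL_i(x,y)=\cL(x,\tfrac{i-1}N;y,\tfrac iN),\qquad i=1,\ldots,N,
$$
are independent copies of $N^{-1/3}\cS(N^{2/3}x,N^{2/3}y)$, and $\cS=\cL_1\cdots \cL_N$. For every affine function $\gamma$, the {\bf shear}
\begin{equation}\label{e:shear}
\cL(x+\gamma(s),s;y+\gamma(t),t)+\frac{(x-y+\gamma(s)-\gamma(t))^2-(x-y)^2}{t-s}
\end{equation}
is again a directed landscape.

\begin{lemma}\label{l:noise}
Let $X$ be a bounded measurable function of $\cS$ and let $q<1$. Let $J\subset\{1,\ldots,N\}$ contain each index independently with probability $q$. The average over $J$ of $\operatorname{Var} E[X\mid \cL_i,\,i\in J]$ tends to $0$ as $N\to\infty$.
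\end{lemma}

\begin{proof}
\citet{HP} prove that the $\sigma$-fields generated by $\cL$ on time intervals form a black noise. Assume $EX=0$. The spectral measure of $X$ is a finite measure $\mu$ on nonempty compact subsets of $[0,1]$. It satisfies $\|E[X\mid\cF_I]\|_2^2=\mu\{M:M\subset I\}$ whenever $I$ is a finite union of closed intervals and $\cF_I$ is generated by $\cL$ on these. For a black noise $\mu$ is concentrated on perfect sets, see \citet[Section 6d]{T}. In particular, $\mu$-almost every $M$ is infinite. The probability that the intervals $[\frac{i-1}N,\frac iN]$, $i\in J$, cover a given infinite set tends to zero. The claim follows by dominated convergence.
\end{proof}

\subsection*{The Airy line ensemble}

Let $\cA=(\cA_1>\cA_2>\cdots)$ be the parabolic Airy line ensemble. Its law is invariant under reflection. The process $\cA(z)+z^2$ is stationary, and it is ergodic by \cite{CS}. A {\bf block} is a set $\{1,\ldots,n\}\times(a,b)$. The {\bf Gibbs property} of \cite{CH} says that given $\cA$ off a block, the lines in the block are independent Brownian bridges of variance $2$, conditioned to avoid each other and $\cA_{n+1}$. The same holds for any finite range of consecutive lines. In particular, the lines are locally H\"older of every order below $1/2$, and $P(\cA_1(0)-\cA_{n+1}(0)<\eps)>0$ for all $\eps>0$. By ergodicity, almost surely
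\begin{equation}\label{e:pinch}
\liminf_{z\to\pm\infty}\;(\cA_1-\cA_{n+1})(z)=0 \qquad \mbox{for every }n.
\end{equation}

For $z\le w$ and $i\ge j$, a path from $(z,i)$ to $(w,j)$ is a sequence of times $z=t_i\le\cdots\le t_{j-1}=w$. It follows line $l$ during $[t_l,t_{l-1}]$. The last passage value is
$$
\cA[(z,i)\to(w,j)]=\max\sum_{l=j}^i \cA_l(t_{l-1})-\cA_l(t_l),
$$
the maximal weight of such a path. By Theorem 1.21 and Definition 1.22 of \cite{LIS}, there is a measurable map $\Phi$ so that $\cS=\Phi(\cA)$ is an Airy sheet with the following almost sure properties. We have $\cS(0,\cdot)=\cA_1$. For rational $x>0$ and rational $w,w'$, with $x_d=-\sqrt{d/(2x)}$,
\begin{equation}\label{e:busemann}
\cS(x,w)-\cS(x,w')=\lim_{d\to\infty}\cA[(x_d,d)\to(w,1)]-\cA[(x_d,d)\to(w',1)].
\end{equation}
The same identity holds for the reflections $\cS(-\cdot,-\cdot)$ and $\cA(-\cdot)$.

\begin{lemma}\label{l:ale}
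Let $\cE_n$ be generated by $\cA$ off the block $\{1,\ldots,n\}\times(-n,n)$. Then $\bigcap_n\cE_n$ is trivial.
\end{lemma}

\begin{proof}
\citet{AH} prove the following. Suppose that a line ensemble $\cA'$ has the Gibbs property, and that for every $\eps>0$ there is $K$ with $P(|\cA'_1(z)+z^2|\le \eps z^2+K)\ge1-\eps$ for all $z$. Then $\cA'$ has the law of $\cA(z)+\alpha z+\beta$ for some random $(\alpha,\beta)$ independent of $\cA$.

Let $B\in\bigcap_n\cE_n$ have positive probability, and let $\cA'$ be $\cA$ conditioned on $B$. It has the Gibbs property since $B$ is determined off every block, and the family $\cA_1'(z)+z^2$ is tight. So the result applies. By ergodicity and absolute continuity, the averages of $\cA'_1(z)+z^2$ over $[0,t]$ converge almost surely to the Tracy--Widom mean. Thus $\alpha=\beta=0$. So $\cA'$ has the law of $\cA$, and $P(B)=1$.
\end{proof}

\subsection*{Changing finitely many lines}

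A change of $\cA$ in a block affects $\cS(x,w)$ only for bounded $w$. When $|x|$ is large, only the increments close to $w$ matter.

\begin{proposition}\label{p:local}
Let $\cA,\tilde\cA$ be parabolic Airy line ensembles, coupled to agree off the block $\{1,\ldots,n\}\times(a,b)$, with $a,b$ integers. Let $\cS=\Phi(\cA)$, $\tilde\cS=\Phi(\tilde\cA)$ and $\varphi_i=\cA_i-\tilde\cA_i$. Almost surely there is $r<\infty$ so that
\begin{enumerate}[(i)]
\item $\cS(x,w)=\tilde\cS(x,w)$ for all $x$ and all $|w|\ge r$,
\item $|\cS(x,w)-\tilde\cS(x,w)|\le\sum_{i=1}^n\osc(\varphi_i,[w\pm|x|^{-3/2}])$ for all $|x|\ge r$ and all $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
By reflection and continuity it suffices to consider rational $x>0$ and rational $w$.

By \eqref{e:busemann}, the function $\cS(x,\cdot)-\tilde\cS(x,\cdot)$ is constant on $(-\infty,a]$. The constant is zero, since $\cR(x,\cdot)$ and $\tilde\cR(x,\cdot)$ have the same ergodic averages. This proves (i) for $w\le a$. For large $d$ set
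$$
V_d(z,i)=\cA[(x_d,d)\to(z,i)]-\cA[(x_d,d)\to(a,1)]+\cS(x,a),
$$
and define $\tilde V_d$ from $\tilde \cA$ in the same way. The last two terms are the same for both ensembles. So $V_d(z,i)=\tilde V_d(z,i)$ if $z\le a$ or $i>n$. Also $V_d(w,1)\to\cS(x,w)$, and $V_d(z,i)\le V_d(z,1)$, since a path can jump up at no cost.

\smallskip
{\it A criterion.} We claim that for rational $z<w$,
\begin{equation}\label{e:crit}
\cS(x,w)-\cS(x,z)>\cA[(z,n)\to(w,1)]
\end{equation}
implies
\begin{equation}\label{e:concl}
\tilde\cS(x,w)\ge \cS(x,w)-\sum_{i=1}^n\osc(\varphi_i,[z,w]).
\end{equation}
Indeed, a path from $(x_d,d)$ to $(w,1)$ that reaches line $n$ by time $z$ has weight at most $\cA[(x_d,d)\to(z,1)]+\cA[(z,n)\to(w,1)]$. Under \eqref{e:crit}, such a path is not optimal for large $d$. So an optimal path uses the top $n$ lines only during $[z,w]$. Evaluate this path in $\tilde\cA$ and let $d\to\infty$ to get \eqref{e:concl}. We will check \eqref{e:crit} using the bounds
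\begin{equation}\label{e:two}
\begin{aligned}
\cA[(z,n)\to(w,1)]&\le \cA_1(w)-\cA_n(z), \\
\cA[(z,n)\to(w,1)]&\le \textstyle\sum_{i=1}^n\osc(\cA_i,[z,w]).
\end{aligned}
\end{equation}
The first holds because the weight of a path equals $\cA_1(w)-\cA_n(z)$ minus the gaps between the lines at its jump times.

\smallskip
{\it Claim (i) for small $x$.} Let $H_d(z,i)=V_d(z,i)-\cA_i(z)$. It is constant in $z$ for $i=d$, and for $i<d$ it satisfies
\begin{equation}\label{e:rec}
H_d(z,i)=\max_{x_d\le t\le z}H_d(t,i+1)-(\cA_i-\cA_{i+1})(t).
\end{equation}
So $H_d$ is nondecreasing in both variables. For rational $z$ we have $H_d(z,1)\to D_x(z):=\cS(x,z)-\cS(0,z)$.

Let $g>0$ be the minimum of $\cA_i-\cA_{i+1}$ over $[a,b]$ and $i\le n$. By \eqref{e:pinch} there is a rational $z'\ge b$ with $(\cA_1-\cA_{n+1})(z')<g/2$. By the continuity of $\cS$ there is $x_0>0$ so that $D_x(z')-D_x(a)<g/2$ for $x\le x_0$. For such $x$, large $d$, and all $t\in[a,b]$, $i\le n$, we get
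\begin{align*}
H_d(t,i+1)-H_d(a,i)&\le H_d(z',n+1)-H_d(a,1)\\
&\le H_d(z',1)-H_d(a,1)+(\cA_1-\cA_{n+1})(z')<g.
\end{align*}
Thus times $t\in[a,b]$ do not contribute to \eqref{e:rec} for $z=b$, and $H_d(b,i)=H_d(a,i)$ for $i\le n$. After decreasing $x_0$, the same holds for $\tilde\cA$. The ensembles agree at $a$ and $b$, so $V_d(b,i)=\tilde V_d(b,i)$ for all $i\le d$. They also agree after $b$, so $V_d(w,1)=\tilde V_d(w,1)$ for $w\ge b$. This gives (i) for $x\le x_0$.

\smallskip
{\it Claim (i) for $x\ge x_0$.} By the first bound in \eqref{e:two}, condition \eqref{e:crit} holds with $z=b<w$ as soon as $D_x(w)-D_x(b)>\cA_1(b)-\cA_n(b)$. By \eqref{e:quad} the left side is at least $D_{x_0}(w)-D_{x_0}(b)$, which is $2x_0w+o(w)$ by \eqref{e:reg}. The $\varphi_i$ vanish on $[b,w]$. So \eqref{e:concl} gives $\tilde\cS(x,w)\ge\cS(x,w)$ for all large $w$, uniformly in $x\ge x_0$. Exchanging the two ensembles completes the proof of (i).

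\smallskip
{\it Claim (ii).} By (i) we may assume that $w$ lies in a random bounded interval. Let $\ell=x^{-3/2}$ and pick a rational $z\in[w-\ell,w-\ell/2]$. By \eqref{e:reg}, for large $x$,
$$
\cS(x,w)-\cS(x,z)=(w-z)(2x-w-z)+\cR(x,w)-\cR(x,z)\ge \tfrac12 x^{-1/2}-Cx^{-7/10}.
$$
The second bound in \eqref{e:two} is at most $Cx^{-7/10}$ by H\"older continuity. So \eqref{e:crit} holds for all large $x$, uniformly in $w$. Apply \eqref{e:concl}, and then exchange the two ensembles.
\end{proof}

\section{The tail theorem}

In this section $\cS,\cT$ are independent Airy sheets and $\cU=\cS\cdot\cT$. Since $\cU$ is a rescaled Airy sheet, it suffices to prove Theorem \ref{t:tail} for $\cU$.

We first show that a given point $w$ is unlikely to be nearly optimal for any pair of endpoints in a unit square. What matters is that the power of $\delta$ is close to $2$. The proof splits the event into conditions on the two sides of $w$, as \cite{BBS} do in stationary last passage percolation. Sets of near maximizers also play a central role in \cite{HP} and \cite{DZ}.

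\begin{proposition}\label{p:near}
There is $c$ so that for all $p,q,w\in\R$ and $\delta\in(0,1]$, the probability that
$$
\cS(x,w)+\cT(w,y)\ge\cU(x,y)-\delta\quad\mbox{for some }(x,y)\in[p,p+1]\times[q,q+1]
$$
is at most $c\,\delta^{19/10}\Lambda^2$, where $\Lambda=1+|p+q-2w|$.
\end{proposition}

\begin{proof}
Let $F_{x,y}(t)=\cS(x,w+t)+\cT(w+t,y)-\cS(x,w)-\cT(w,y)$. The event says that $F_{x,y}\le\delta$ everywhere for some $(x,y)$ in the square. By \eqref{e:quad} we have $F_{x,y}(t)\ge F_{p,q}(t)$ for $t\ge0$, and $F_{x,y}(t)\ge F_{p+1,q+1}(t)$ for $t\le0$. So the event implies both
$$
B_+=\{F_{p,q}\le\delta\mbox{ on }[0,1]\}\quad\mbox{and}\quad B_-=\{F_{p+1,q+1}\le\delta\mbox{ on }[-1,0]\}.
$$
Realize $\cS(p+\cdot,p+\cdot)$ as $\Phi(\cA)$, and the transpose of $\cT(q+\cdot,q+\cdot)$ as $\Phi(\cA')$, with $\cA,\cA'$ independent. Then $\cS(p,z)=\cA_1(z-p)$ and $\cT(z,q)=\cA'_1(z-q)$. Let $\cF$ be generated by $\cA$ off $\{1\}\times(w-p,w-p+1)$ and $\cA'$ off $\{1\}\times(w-q,w-q+1)$. By \eqref{e:busemann} with $x=1$, the event $B_-$ depends only on the ensembles to the left of these blocks. So $B_-\in\cF$ up to a null set.

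Given $\cF$, the top lines in the two blocks are independent bridges, each conditioned to stay above a curve. They stochastically dominate the unconditioned bridges, see \citet[Lemma 2.6]{CH}. A bridge of variance $4$ from $0$ to $h$ on $[0,1]$ stays below $\delta$ with probability $1-e^{-\delta(\delta-h)^+/2}\le\delta(1+|h|)$. Therefore
$$
P(B_+\mid\cF)\le\delta(1+|F_{p,q}(1)|).
$$
The variable $F_{p,q}(1)$ is a signed sum of four Tracy--Widom variables plus $2(p+q-2w)-2$, so its $L^{10}$ norm is at most $c\Lambda$. The same bridge estimate for ensembles centered at $p+1,q+1$ gives $P(B_-)\le c\delta\Lambda$. By H\"older's inequality,
$$
P(B_-\cap B_+)\le \delta\,E\big[1+|F_{p,q}(1)|\,;B_-\big]\le c\,\delta\Lambda\,(\delta\Lambda)^{9/10},
$$
which implies the claim.
\end{proof}

\subsection*{Proof of the tail theorem}

Let $\cS=\Phi(\cA)$, and let $X$ be the indicator of a tail event for $\cU$. Fix a block $\{1,\ldots,n\}\times(a,b)$ with integer $a,b$. Let $\cF$ be generated by $\cT$ and by $\cA$ off the block. The proof has four steps, of which the first three show that $X=E[X\mid\cF]$.

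\smallskip
{\it Step 1: the frozen set.} We want to choose the frozen set without looking at $\cA$ inside the block. So let $\hat\cA$ be a conditionally independent copy of $\cA$ given $\cF$. Set $\hat\cS=\Phi(\hat\cA)$, $\hat\cU=\hat\cS\cdot\cT$ and $\hat\cF=\cF\vee\sigma(\hat\cA)$. For integers $p\ne0$, let $O_p$ be the open set of $w\in(a,b)$ for which
$$
\hat\cS(x,w)+\cT(w,y)>\hat\cU(x,y)-|p|^{-2/3}\quad\mbox{for some }x\in[p,p+1],\;|y+p|\le|p|^{1/20}.
$$
Cover the range of $y$ by unit intervals and apply Proposition \ref{p:near}. The Lebesgue measure of $O_p$ satisfies
$$
E|O_p|\le c\,|p|^{1/20}\,|p|^{-19/15}\,|p|^{1/10}=c\,|p|^{-67/60}.
$$
This is summable. So the $\hat\cF$-measurable open sets $\Pi_K=\bigcup_{|p|\ge K}O_p$ decrease to a Lebesgue null set almost surely.

\smallskip
{\it Step 2: resampling off the frozen set.} Let $\cH_K$ be generated by $\hat\cF$ and the variables
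$$
\one_{[s,t]\subset\Pi_K}\,(\cA_i(t)-\cA_i(s)),\qquad i\le n,\quad s<t\mbox{ rational}.
$$
Let $\tilde\cA$ be a conditionally independent copy of $\cA$ given $\cH_K$, and set $\tilde\cS=\Phi(\tilde\cA)$, $\tilde\cU=\tilde\cS\cdot\cT$. The functions $\varphi_i=\cA_i-\tilde\cA_i$ are continuous, vanish off $(a,b)$, and are locally constant on $\Pi_K$. Proposition \ref{p:local} applies to any two of $\cA,\hat\cA,\tilde\cA$. We claim that almost surely
\begin{equation}\label{e:compact}
\cU=\tilde\cU\quad\mbox{outside a compact set.}
\end{equation}
Let $w$ maximize $\cS(x,\cdot)+\cT(\cdot,y)$. It is enough to show that $\tilde\cS(x,w)=\cS(x,w)$ when $|x|+|y|$ is large. This gives $\tilde\cU(x,y)\ge\cU(x,y)$, and the reverse inequality follows by symmetry.

We have $(x-w)^2+(w-y)^2=\frac12(x-y)^2+2(w-\frac{x+y}2)^2$. Comparing $w$ with the midpoint and using \eqref{e:reg}, we get
\begin{equation}\label{e:mid}
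|w-\tfrac{x+y}2|\le C(1+|x|+|y|)^{1/100}.
\end{equation}

First let $|x|$ be large and $y$ arbitrary. Put $p=\lfloor x\rfloor$ and $I=[w\pm|x|^{-3/2}]$. By Proposition \ref{p:local} (ii), we need to check that the $\varphi_i$ are constant on $I$. This is clear unless $I$ meets $(a,b)$. In that case \eqref{e:mid} gives $|x+y|\le C|x|^{1/100}$, so $|y+p|\le|p|^{1/20}$. By \eqref{e:reg} and \eqref{e:mid}, for all $w'\in I$,
$$
\cS(x,w')+\cT(w',y)\ge\cU(x,y)-C|x|^{-7/10}.
$$
Proposition \ref{p:local} (ii) for $\cA,\hat\cA$ and the H\"older continuity of the lines give
$$
\sup_z|\cS(x,z)-\hat\cS(x,z)|\le C|x|^{-7/10}.
$$
So the previous inequality also holds for $\hat\cS$ and $\hat\cU$, with a larger $C$. Since $7/10>2/3$, for large $|x|$ we get $I\cap(a,b)\subset O_p\subset\Pi_K$. Hence the $\varphi_i$ are constant on $I$.

In the remaining case $x$ is bounded and $|y|$ is large. Then $|w|$ is large by \eqref{e:mid}, and Proposition \ref{p:local} (i) applies. This proves \eqref{e:compact}.

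A tail event cannot distinguish two functions that agree outside a compact set. So $X$ equals its conditionally independent copy given $\cH_K$. This means that $X=E[X\mid\cH_K]$ almost surely, for every $K$.

\smallskip
{\it Step 3: shrinking the frozen set.} Condition on $\hat\cF$. The sets $\Pi_K$ are now deterministic. The lines of $\cA$ in the block have law $P_0(\,\cdot\mid B)$, where $P_0$ is the law of independent Brownian bridges and $B$ is the nonintersection event, with $P_0(B)>0$. By Step 2, almost surely on $B$,
\begin{equation}\label{e:ratio}
X=\frac{E_0[X\one_B\mid\cH_K]}{E_0[\one_B\mid\cH_K]}.
\end{equation}
Identify the Gaussian space of each centered bridge with the mean zero functions in $L^2[a,b]$. The increment over $[s,t]$ corresponds to $\one_{[s,t]}$ minus its mean. So the increments generating $\cH_K$ span a closed space of functions that are constant off $\Pi_K$. Since $|\Pi_K|\to0$, these spaces decrease to $\{0\}$. Thus for any $\xi$ in the joint Gaussian space of the bridges, $\xi_K=E_0[\xi\mid\cH_K]$ tends to $0$ in $L^2$, and
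$$
E_0[e^{i\xi}\mid\cH_K]=e^{i\xi_K-\operatorname{Var}(\xi-\xi_K)/2}\to E_0\,e^{i\xi}.
$$
Such exponentials span a dense subspace of $L^2(P_0)$. So both conditional expectations in \eqref{e:ratio} converge to constants, and $X$ is almost surely constant on $B$.

We have shown that $X=E[X\mid\hat\cF]$. Since $\cA$ and $\hat\cA$ are independent given $\cF$, this equals $E[X\mid\cF]$.

\smallskip
{\it Step 4: growing the block.} Take $(a,b)=(-n,n)$ and let $n\to\infty$. Lemma \ref{l:ale} and \eqref{e:product} show that $X$ is almost surely a function of $\cT$. Transposing $\cU$ preserves the tail $\sigma$-field and exchanges the roles of $\cS$ and $\cT$. So $X$ is also almost surely a function of $\cS$. By independence it is constant. \qed

\section{A general recoupling theorem}

Call sets $Q_1,\ldots,Q_m\subset\R^2$ {\bf crossing} if $x<x'$ and $y>y'$ whenever $(x,y)\in Q_j$, $(x',y')\in Q_l$ and $j<l$. Let $Q_0$ be the complement of their union. The following deterministic identity is the source of nonuniqueness.

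\begin{lemma}\label{l:cross}
Let $\cK:\R^2\to\R$ satisfy the quadrangle inequality, and let $Q_1,\ldots,Q_m$ be crossing. Let $f,g\in\uc$, $t\in\R$ and $Z(x,y)=f(x)+\cK(x,y)+g(y)-t$. Then
$$
\one\{f\cdot\cK\cdot g\le t\}=\one\{\textstyle\sup_{Q_0}Z\le0\}\Big(1-\displaystyle\sum_{j=1}^m\one\{\textstyle\sup_{Q_j}Z>0\}\Big).
$$
\end{lemma}

\begin{proof}
Assume $Z\le0$ on $Q_0$, since otherwise both sides vanish. We must show that $Z$ takes positive values in at most one of the sets $Q_j$. Suppose that it is positive at $(x,y)\in Q_j$ and at $(x',y')\in Q_l$, with $j<l$. Then $f(x),f(x'),g(y),g(y')$ are finite, and $x<x'$, $y'<y$. The quadrangle inequality gives
$$
Z(x,y')+Z(x',y)\ge Z(x,y)+Z(x',y')>0.
$$
Crossing sets have disjoint projections on each axis. So $(x,y')$ and $(x',y)$ both lie in $Q_0$, a contradiction.
\end{proof}

\begin{theorem}\label{t:general}
Let $\cK$ be a random continuous function satisfying the quadrangle inequality, and let $Q_1,\ldots,Q_m$ be crossing. Let $\cG_1,\ldots,\cG_m$ be $\sigma$-fields that are conditionally independent given a common sub-$\sigma$-field $\cG_0$. For $j\ge1$ let $G_j\in\cG_j$, and set $G=G_1\cap\cdots\cap G_m$. Let $\nu$ be a positive probability mass function on a finite set. Assume the following.
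\begin{enumerate}[(i)]
\item Locality: for $j=0,\ldots,m$ and $u\in Q_j$, the value $\cK(u)$ agrees on $G$ with a $\cG_j$-measurable random variable.
\item Labels: for $j\ge1$ there is a $\cG_j$-measurable $\lambda_j$ with $P(\lambda_j=\alpha,\,G_j\mid\cG_0)=\nu(\alpha)P(G_j\mid\cG_0)$ for all $\alpha$.
\end{enumerate}
Let $\pi$ be a $k$-wise independent coupling of $m$ copies of $\nu$, and set
$$
\psi(\alpha_1,\ldots,\alpha_m)=\frac{\pi(\alpha_1,\ldots,\alpha_m)}{\nu(\alpha_1)\cdots\nu(\alpha_m)},\qquad dP'=\big(\one_{G^c}+\one_G\,\psi(\lambda_1,\ldots,\lambda_m)\big)\,dP.
$$
Then $P'$ is a probability measure with $P'(\lambda=\cdot\,,\,G)=\pi(\cdot)P(G)$. The $k$-fold distance laws of $\cK$ are the same under $P$ and $P'$.
\end{theorem}

\begin{proof}
Let $J\subset\{1,\ldots,m\}$ with $|J|\le k$, and let $W=W_0\prod_{j\in J}W_j$, where each $W_j$ is bounded and $\cG_j$-measurable. We first show that
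\begin{equation}\label{e:null}
E\big[(\psi(\lambda)-1)W\,;G\big]=0.
\end{equation}
By conditional independence and (ii), the conditional expectation of the integrand given $\cG_0$ is
$$
W_0\sum_{\alpha_1,\ldots,\alpha_m}(\psi(\alpha)-1)\prod_{j\in J}E[W_j\,;\lambda_j=\alpha_j,G_j\mid\cG_0]\prod_{j\notin J}\nu(\alpha_j)P(G_j\mid\cG_0).
$$
Sum first over the $\alpha_j$ with $j\notin J$. The result is zero, because the marginal of $\pi$ on the coordinates in $J$ is the product measure. This proves \eqref{e:null}. The case $W=1$ shows that $P'$ is a probability measure. The same factorization gives $P(\lambda=\alpha,G)=P(G)\prod_j\nu(\alpha_j)$, and hence the formula for the labels under $P'$.

Now let $X=\prod_{i=1}^k\one\{f_i\cdot\cK\cdot g_i\le t_i\}$. Apply Lemma \ref{l:cross} to each factor and expand. Each term is a signed product of indicators which concern $Q_0$ and at most $k$ of the other sets. Since $\cK$ is continuous, each supremum over a set $Q_j$ may be taken over a deterministic countable subset: use a dense subset of the graph of $f_i(x)+g_i(y)$ over the part of $Q_j$ where it is finite. So by (i) each term agrees on $G$ with a product $W$ as above. By \eqref{e:null}, $E'X-EX=E[(\psi(\lambda)-1)X;G]=0$.
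\end{proof}

\section{The coupling theorem}

The tail theorem gives approximate independence, while Theorem \ref{t:general} needs exact independence. We get this from the slabs of the landscape. Each slab is assigned to one of the $m$ points, and is left free in a box around the line that belongs to that point. By Lemma \ref{l:noise}, a fraction $1/m$ of the slabs is enough to control the sheet near the point.

\subsection*{Proof of the coupling theorem}

Let $\kappa$ be a measurable function on $C(\R^2)$ with finitely many values, which depends only on the restriction to a compact set. Assume that each value $\alpha$ has probability $\nu(\alpha)=P(\kappa(\cS)=\alpha)>0$. Let $\pi$ be the law of $(\kappa(\cY_j))_{j\le m}$. It is a $k$-wise independent coupling of copies of $\nu$. Define $\psi$ as in Theorem \ref{t:general}, and fix $\eps>0$. We choose $N$, then $K$, and then let $L\to\infty$.

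\smallskip
{\it The slabs.} Write $\cS=\cL_1\cdots\cL_N$. For some $N$ there is an assignment $\tau:\{1,\ldots,N\}\to\{1,\ldots,m\}$ so that for every $j$,
\begin{equation}\label{e:steer0}
\sum_\alpha E\,\big|P(\kappa(\cS)=\alpha\mid\cL_i,\,\tau(i)\ne j)-\nu(\alpha)\big|<\eps.
\end{equation}
Indeed, by Lemma \ref{l:noise} with $q=1-1/m$, a uniformly chosen $\tau$ works with probability tending to one as $N\to\infty$. Each slab has a trivial tail by Theorem \ref{t:tail}. So by \eqref{e:product} there is $K$ for which \eqref{e:steer0} still holds when we also condition on the values of all slabs outside $(-K,K)^2$.

Let $\gamma_j(t)=jL(1-2t)$, and define
$$
B_i=\big(\gamma_{\tau(i)}(\tfrac{i-1}N),\gamma_{\tau(i)}(\tfrac iN)\big)+(-K,K)^2,\qquad Q_j=(jL,-jL)+(-\tfrac L3,\tfrac L3)^2.
$$
The squares $Q_j$ are crossing. Let $\cG_0$ be generated by the values of $\cL_i$ outside $B_i$, for all $i$. For $j\ge1$, let $\cG_j$ be generated by $\cG_0$, the slabs with $\tau(i)=j$, and an extra independent uniform variable $U_j$. The slabs are independent, so the $\cG_j$ are conditionally independent given $\cG_0$.

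The shear \eqref{e:shear} with $\gamma=\gamma_j$ turns $\cS$ into $\theta_{jL}\cS$. It translates each slab and adds a deterministic function to it. When $\tau(i)=j$, it moves $B_i$ to $(-K,K)^2$. Apply the choice of $K$ to the sheared landscape, and use Jensen's inequality to pass to the smaller $\sigma$-field $\cG_0$. For every $L$ and $j$ we get
\begin{equation}\label{e:steer}
\sum_\alpha E\,\big|P(\kappa(\theta_{jL}\cS)=\alpha\mid\cG_0)-\nu(\alpha)\big|<\eps.
\end{equation}

\smallskip
{\it Locality.} Let $G_j$ be the event that
$$
|\cL_i(x,y)+N(x-y)^2|\le L+|x|+|y|\qquad\mbox{for all }x,y\mbox{ and all }i\mbox{ with }\tau(i)=j.
$$
By \eqref{e:reg}, the intersection $G$ of these events has $P(G)\to1$ as $L\to\infty$.

The value $\cS(x,y)$ is the maximum of $\sum_i\cL_i(z_{i-1},z_i)$ over sequences with $z_0=x$ and $z_N=y$. Consider a maximizing sequence. Let $\bar z$ be the linear interpolation from $x$ to $y$, let $\Delta=\max_i|z_i-\bar z_i|$, and let $s=\max(|x|,|y|)$. By the Cauchy--Schwarz inequality, $N\sum_i(z_i-z_{i-1})^2\ge(x-y)^2+\Delta^2$. On $G$, comparing $z$ with $\bar z$ gives
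$$
\Delta^2\le2N(L+2s+\Delta),\qquad\mbox{so}\qquad\Delta\le c\sqrt{L+s}.
$$
Here and below $c$ depends only on $N$ and $K$.

Suppose that $(z_{i-1},z_i)\in B_i$ and $\tau(i)=j$. Then the affine function $(1-t)x+ty-\gamma_j(t)$ is at most $K+\Delta$ in absolute value at two times $1/N$ apart. So it is at most $(2N+1)(K+\Delta)$ in absolute value on $[0,1]$. The distance $e=\max(|x-jL|,|y+jL|)$ therefore satisfies
$$
e\le c\sqrt{L+s}\le c\sqrt{(m+1)L+e}.
$$
For large $L$ this forces $e<L/3$, that is, $(x,y)\in Q_j$.

So let $L$ be large, $j\in\{0,\ldots,m\}$ and $(x,y)\in Q_j$. On $G$, the value $\cS(x,y)$ equals the supremum over sequences with $(z_{i-1},z_i)\notin B_i$ whenever $\tau(i)\ne j$. This supremum is $\cG_j$-measurable. We have verified condition (i) of Theorem \ref{t:general}.

\smallskip
{\it Labels.} For large $L$ and $j\ge 1$, the value $\kappa(\theta_{jL}\cS)$ depends only on $\cS$ in $Q_j$. So it agrees on $G$ with a $\cG_j$-measurable $\kappa_j$ that does not involve $U_j$. Conditionally on $\cG_0$ and the event $G_j$, use $U_j$ to couple $\kappa_j$ maximally with a label $\lambda_j$ of law $\nu$. Off $G_j$, let $\lambda_j$ be constant. Then condition (ii) holds, and by \eqref{e:steer},
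\begin{align*}
P(\lambda_j\ne\kappa_j,\,G_j)&=\tfrac12\sum_\alpha E\,\big|P(\kappa_j=\alpha,G_j\mid\cG_0)-\nu(\alpha)P(G_j\mid\cG_0)\big|\\
&\le\eps+2P(G^c).
\end{align*}

\smallskip
{\it Conclusion.} Let $P'$ be the measure given by Theorem \ref{t:general}. Its density is at most $\max\psi$, which depends only on $\pi$. Under $P'$, the sheet $\cS$ has the $k$-fold distance laws of the Airy sheet. The total variation distance between $\pi$ and the law of $(\kappa(\theta_{jL}\cS))_{j\le m}$ under $P'$ is at most
$$
P(G^c)+m\,(\max\psi)\,(\eps+2P(G^c)).
$$
This can be made arbitrarily small for all large $L$ by the choice of $\eps$.

Equip $C(\R^2)$ with the metric $\sum_{n\ge1}2^{-n}\min(1,\sup_{[-n,n]^2}|\cK-\cK'|)$, and use the maximum metric on $m$-tuples. Let $\eta>0$. By tightness we can choose $\kappa$ so that all of its level sets have diameter at most $\eta$, except for one of probability at most $\eta$. By the above, for all $L\ge L_0(\eta)$ there is a sheet with bounded density and the $k$-fold distance laws of $\cS$ whose images under $\theta_L,\ldots,\theta_{mL}$ have joint law within Prokhorov distance $(m+1)\eta$ of that of $(\cY_1,\ldots,\cY_m)$. Letting $\eta\to0$ slowly with $L$ defines $\cS_L$ for large $L$. For the remaining $L$ take the Airy sheet. \qed

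\section{Application to two uniqueness problems}

\subsection*{The Airy sheet}

For the Airy sheet, the variables $\theta_{jL}\cS(0,0)=\cR(jL,-jL)$, $j\le m$, become independent as $L\to\infty$. To see this, use stationarity to move the first point to the origin. The others then leave every compact set, so Theorem \ref{t:tail} and backward martingale convergence make the first variable asymptotically independent of the rest. Now use induction on $m$.

\begin{proof}[Proof of Corollary \ref{c:points}]
The $k$-fold distance laws determine the joint law of the sheet at any $k$ points: take each $f_i,g_i$ to be $0$ at one point and $-\infty$ elsewhere. With the above, this shows that every limit is a $k$-wise independent coupling of Tracy--Widom variables.

Conversely, let $(X_1,\ldots,X_m)$ be such a coupling. Given these variables, sample the $\cY_j$ independently, each from the law of the Airy sheet conditioned to equal $X_j$ at the origin. The $\cY_j$ are $k$-wise independent Airy sheets, and Theorem \ref{t:coupling} applies.
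\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $m=k+1$. Take $m$ independent Airy sheets, and condition on the event that an even number of them exceed the Tracy--Widom median at the origin. This gives Airy sheets $\cY_1,\ldots,\cY_m$ that are $k$-wise independent, but whose values at the origin are not independent. Let $\cS_L$ be given by Theorem \ref{t:coupling}. For large $L$, the joint laws of $\cS_L$ and of $\cS$ at the $k+1$ points $(jL,-jL)$ differ, since after centering they have different limits.

Fix such an $L$, and let $\cS'$ have law $(1-t)\,\mbox{Law}(\cS)+t\,\mbox{Law}(\cS_L)$ with $t\in(0,1)$. It has the $k$-fold distance laws of $\cS$ and a different law at these points. The density of $\cS_L$ is bounded, so for small $t$ the density of $\cS'$ is between $1-\eps$ and $1+\eps$.
\end{proof}

\subsection*{The landscape at integer times}

\begin{proof}[Proof of Corollary \ref{c:discrete}]
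Let $\cS'_t$, $t\in\Z$, be independent copies of the sheet in Theorem \ref{t:main}, and set $\cM(\cdot,s;\cdot,t)=\cS'_{s+1}\cdots\cS'_t$. By absolute continuity the $\cS'_t$ satisfy \eqref{e:reg}, so these compositions are finite and continuous. For the same reason, if $f\not\equiv-\infty$ satisfies a bound $f(x)\le c(1+|x|)$, then $f\cdot\cS'$ is continuous and satisfies a bound of the same form. So $(f_i\cdot\cM(\cdot,s;\cdot,t))_{i\le k}$ is a Markov chain in $t$ on $k$-tuples of such functions. Its transition kernel is determined by the $k$-fold distance laws of $\cS'$, and hence is the same as for the directed landscape. But $\cM(\cdot,0;\cdot,1)=\cS'_1$ is not an Airy sheet.
\end{proof}

\end{document}
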